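\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title[Mirror maps equal SYZ maps beyond large radius]{Mirror maps equal SYZ maps\\ beyond the large radius limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a toric Calabi-Yau manifold of any dimension $n$, we prove that the SYZ map converges and inverts the mirror map on the largest open set of classes over which the mirror map attains every $B$-field. This set contains each K\"ahler class giving all curves area more than $n\log n+o(1)$, and that bound is sharp. The proof counts mirrors with prescribed periods by a complex Monge-Amp\`ere measure.
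\end{abstract}

\maketitle

\section{Introduction}

Two maps relate the K\"ahler moduli of a toric Calabi-Yau $n$-fold $X$ to the complex moduli of its Hori-Vafa mirror $\{uv=f(z)\}$. The mirror map is defined by periods. The SYZ map of Chan-Lau-Leung \cite{CLL} goes the other way, and is defined by generating series of open Gromov-Witten invariants. Lau-Leung-Wu \cite{LLW} proved that for $n=2$ the two are inverse to each other. Their theorem uses integral cycles obtained by T-duality, and it holds at \emph{every} K\"ahler class.

In higher dimensions the equality is known near the large radius limit. It was proved by Chan-Lau-Tseng \cite{CLT} for canonical bundles of toric Fano manifolds and by Chan-Cho-Lau-Tseng \cite{CCLT} in general, using cycles with complex coefficients. Integral cycles were constructed by Doran-Kerr \cite{DK} and Ruddat-Siebert \cite{RS}, and the full integral structure was found for $n=3$ by Fang-Liu-Yu-Zong \cite{FLYZ}; see also Han \cite{Han}. These results concern an unspecified neighborhood of the limit. They do not decide whether the SYZ mirror of a given K\"ahler class exists, or whether another mirror has the same periods.

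This paper proves a global theorem in all dimensions. The T-dual cycles exist as soon as the amoeba of $f$ has one complementary component for each toric divisor of $X$, and we define the mirror map on all such $f$ (Section \ref{cycles}). Let $\cR\subset H^2(X,\R)$ be the largest open set of classes $\omega$ such that $\omega+\ii B$ is a value of the mirror map for every $B$. A power series converges for all $B$-fields at once, so $\cR$ is the largest open set on which the SYZ map could invert this map. Our main result is that it does.

\begin{theorem}[see Theorem \ref{main}]\label{intro1}
For every toric Calabi-Yau manifold, every $\omega\in\cR$ and every $B$, the SYZ map converges at $\omega+\ii B$, and its value is the only preimage of $\omega+\ii B$ under the mirror map.
\end{theorem}

The cycles are integral and form part of an integral basis, as conjectured in \cite{CLL} and \cite[Conjecture 2]{CLT}. The set $\cR$ turns out to be convex, and we have the following information on its size.

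\begin{theorem}\label{intro2}
\begin{enumerate}
\item For $n\ge3$, let $t_n$ be the least number such that, on every toric Calabi-Yau $n$-fold, each K\"ahler class giving area $>t_n$ to all compact toric curves lies in $\cR$. Then $t_n\le n\log(n+5)$, and
$$n\log n-O(2^{-n})\le t_n\le n\log n+O\Big(\frac{\log n}{n}\Big).$$
\item $\cR$ contains the K\"ahler cone if and only if the SYZ map converges on the K\"ahler cone, if and only if every lattice point of the polytope of $X$ lies on an edge.
\item For some $X$, the SYZ map converges at a K\"ahler class outside $\cR$.
\end{enumerate}
\end{theorem}

Part (1) makes `large radius' effective, independently of the Picard number. Part (2) identifies the manifolds to which the theorem of \cite{LLW} extends with no restriction on $\omega$. Part (3) disproves the converse of Theorem \ref{intro1}: the SYZ mirror may exist after the T-dual cycles have disappeared.

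Our strategy is to extend the real parts of the periods to plurisubharmonic functions on the space of all $f$. Each mirror with given real periods then contributes to one Monge-Amp\`ere measure of total mass $1$, so there is on average at most one mirror per $B$-field. The domination principle of Bedford-Taylor connects these mirrors to the large radius limit.

Section \ref{toric} fixes notation, and Section \ref{SYZ} defines the two maps. Section \ref{global} proves Theorem \ref{intro1}, and Section \ref{size} proves Theorem \ref{intro2}.

\begin{remark}
The functions $M_a$ below were introduced by Passare-Rullg\aa rd \cite{PR}, and the use of the Ronkin function as a function of the coefficients goes back to Rullg\aa rd \cite{Ru}. Their relation to mirror maps appears in \cite{MOY,GS,Lau,RS}. Kenyon-Okounkov \cite{KO} obtained global coordinates on spaces of real Harnack curves from amoebas, and Krattenthaler-Rivoal \cite{KR} studied the convergence of one-parameter mirror maps. We do not determine whether the mirror map is injective outside the preimage of $\cR$. There we only prove the bound in Proposition \ref{mean}.
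\end{remark}

\section{Toric Calabi-Yau manifolds}\label{toric}

\subsection{A quick review}
Put $d=n-1\ge1$. Let $P\subset\R^d$ be a lattice polytope of dimension $d$, and let $A=P\cap\Z^d$ and $m=|A|$. A toric Calabi-Yau manifold $X$, always assumed semi-projective, is given by the cone over a regular unimodular triangulation of $P$. One has
$$H_2(X,\Z)=\LL:=\Big\{\alpha\in\Z^A:\sum\alpha_a=0,\ \sum\alpha_aa=0\Big\},$$
and $H^2(X,\R)$ is $\R^A$ modulo affine functions. We work with representatives $\lambda\in\R^A$. The class $\lambda$ is K\"ahler when its piecewise linear extension is strictly convex.

Let $\cK$ be the open convex cone of all $\lambda$ such that, for each $a\in A$, some affine function equals $\lambda$ at $a$ and is smaller than $\lambda$ on $A-\{a\}$. It contains the K\"ahler cone. A $B$-field gives a point $Q=\exp(-\lambda-\ii B)$ of the torus
$$S_\lambda=\{Q\in(\C^\times)^A:|Q_a|=e^{-\lambda_a}\}.$$
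For $\Lambda\subset\R^A$ we write $\hat\Lambda=\bigcup_{\lambda\in\Lambda}S_\lambda$.

\subsection{Amoebas}\label{amoeba}
Let $V=\C^A$ be the space of Laurent polynomials $f=\sum_{a\in A}c_az^a$. For $x\in\R^d$ let $T_x=\{z:|z_j|=e^{x_j}\}$. Integrals over $T_x$ and $S_\lambda$ are taken with the Haar probability measure, and $\CT$ denotes the constant term in $z$.

Let $E_a(f)$ be the set of $x$ such that $z^{-a}f$ has a continuous logarithm on $T_x$. It is open and convex \cite{FPT}. If it is nonempty, then
$$M_a(f):=\exp\int_{T_x}\log(z^{-a}f),\qquad x\in E_a(f),$$
is independent of $x$ and of the logarithm. We obtain a holomorphic map
$$M=(M_a):\cU\to(\C^\times)^A,\qquad \cU:=\{f\in V:E_a(f)\ne\emptyset\text{ for all }a\in A\},$$
on an open subset of $V$. It commutes with rescaling $f$ and the variables $z_j$.

We use the following facts on the Ronkin function $N_f(x)=\int_{T_x}\log|f|$.
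\begin{itemize}
\item $N_f$ is convex, and equals $\langle a,x\rangle+\log|M_a(f)|$ on $E_a(f)$. An open set on which $N_f$ has constant gradient $a$ lies in $E_a(f)$ \cite{PR}.
\item $N_f(x)$ is continuous in $(f,x)$ for $f\ne0$ \cite{Boyd}.
\item There is $C_P$ such that, for all $f,x,a$ \cite{Mahler},
\begin{equation}\label{mahler}
\log|c_a|+\langle a,x\rangle\le N_f(x)+C_P .
\end{equation}
\end{itemize}

Adapting the term of \cite{Pu}, call $f$ \emph{lopsided} if for each $a$ there is $x_a$ such that $|c_az^a|>\sum_{b\ne a}|c_bz^b|$ on $T_{x_a}$. This is a convex condition on $(\log|c_b|)_b$. So the lopsided polynomials lie in a single connected component $\cU^0$ of $\cU$.

\section{The mirror of a toric Calabi-Yau manifold via SYZ}\label{SYZ}

\subsection{The SYZ map}
The Hori-Vafa family consists of
$$\check X_f=\{(u,v,z)\in\C^2\times(\C^\times)^d:uv=f(z)\},\qquad
\check\Omega=\frac1{(2\pi\ii)^d}\frac{du}u\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}.$$
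The SYZ mirror \cite{CLL} is the member defined by
$$f_Q=\sum_{a\in A}Q_a(1+\delta_a(Q))z^a,\qquad \delta_a(Q)=\sum_{\alpha\ne0}n_{\beta_a+\alpha}Q^\alpha,$$
where the $n_{\beta_a+\alpha}$ are the one-pointed genus-zero open Gromov-Witten invariants of a toric fiber. We call $Q\mapsto f_Q$ the \emph{SYZ map}. Put
$$g_a(c)=\sum_\alpha\frac{(-1)^{\alpha_a}(-\alpha_a-1)!}{\prod_{b\ne a}\alpha_b!}\,c^\alpha
=-\CT\log\frac{f}{c_az^a},$$
where the sum is over the $\alpha\in\LL$ whose only negative entry is $\alpha_a$. Our only input from symplectic geometry is the following.

\begin{theorem}[\cite{CCLT}; see also \cite{Lau}]
The coefficients $c_a=Q_a(1+\delta_a)$ are the formal solution of
\begin{equation}\label{formal}
Q_a=c_a\exp(-g_a(c)),\qquad a\in A.
\end{equation}
\end{theorem}

Every exponent in $g_a$ pairs positively with $\cK$, so \eqref{formal} has a unique formal solution for any lattice polytope. This defines $f_Q$ even when $P$ has no unimodular triangulation. Let $\cD$ be the interior of the set of $\lambda$ such that all $\delta_a$ converge absolutely on $S_\lambda$.

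In a basis of $\LL$ whose dual basis lies in $\cK$, the $g_a$ are convergent power series vanishing at $0$. By the inverse function theorem so are the $\delta_a$. For lopsided $f$ we have $M_a(f)=c_ae^{-g_a(c)}$. Thus on a nonempty open set of $\lambda$ far out in $\cK$,
\begin{equation}\label{local}
f_Q\text{ converges, is lopsided, and satisfies }M(f_Q)=Q\qquad(Q\in S_\lambda).
\end{equation}

\subsection{T-dual cycles and the mirror map}\label{cycles}
The next proposition justifies calling $M$ the \emph{mirror map}. Its cycles are a variant of those in \cite{LLW,RS}.

\begin{prop}\label{periods}
For $f\in\cU$ there are integral $n$-cycles $\Gamma_\alpha$ in the smooth locus of $\check X_f$, linear in $\alpha\in\LL$, such that
$$\exp\int_{\Gamma_\alpha}\check\Omega=M(f)^\alpha .$$
If $f\in\cU^0$ and $\check X_f$ is smooth, then $\alpha\mapsto[\Gamma_\alpha]$ embeds $\LL$ as a direct summand of $H_n(\check X_f,\Z)$.
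\end{prop}

\begin{proof}
Choose $x_a\in E_a(f)$ and logarithms of $z^{-a}f$ on $T_{x_a}$. We fill the $d$-cycle $\sum\alpha_a\{u=1,\ z\in T_{x_a}\}$ in each of the semi-flat charts $\{u\ne0\}$ and $\{v\ne0\}$, both isomorphic to $(\C^\times)^n$.

In the first chart, slide each $T_{x_a}$ to $T_0$ inside $\{u=1\}$. Since $\sum\alpha_a=0$ this gives a filling $C_u$, and $\check\Omega$ vanishes on it.

In the second chart the $a$-th torus is the graph $v=f(z)$. Join it to the graph $v=z^a$ by $v=z^a\exp(t\log(z^{-a}f))$, $0\le t\le1$. The integral of $\check\Omega$ over this chain is $-\log M_a(f)$. Next slide to $T_0$ inside $\{v=z^a\}$, where $\check\Omega$ vanishes. Finally use the chain
$$(v,z)=(e^{\ii t\langle a,\theta\rangle},e^{\ii\theta}),\qquad (t,\theta)\in[0,1]\times[0,2\pi]^d .$$
Its boundary is the graph of $z^a$, minus the graph of $1$, plus $\sum_j\pm a_j\{z_j=1\}$. The last sum and the integral of $\check\Omega$ over the chain are linear in $a$, so they cancel after summing with weights $\alpha_a$. We get a filling $C_v$, and $\Gamma_\alpha=C_u-C_v$ has period $\sum\alpha_a\log M_a(f)$.

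Now let $\check X_f$ be smooth, and put $Z=\{f=0\}\subset(\C^\times)^d$. As $\check X_f$ is affine, $H_n(\check X_f,\Z)$ is free. So it suffices to show that a prime $p$ dividing $[\Gamma_\alpha]$ divides $\alpha$. Intersecting with $\{u=0\}=\C\times Z$ and taking the tube around $Z$ gives a map $H_n(\check X_f)\to H_d((\C^\times)^d-Z)$. Only $C_v$ meets $\{u=0\}$, so the image of $[\Gamma_\alpha]$ is, up to sign, the boundary $\sum\alpha_b[T_{x_b}]$ of the projection of $C_v$. This class therefore vanishes modulo $p$.

The vanishing persists under small changes of $f$. The complements of $Z$ form a fiber bundle off an algebraic hypersurface in $V$, so it holds at all points of $\cU^0$ off that hypersurface. Given $a$, choose such a point which is lopsided, with $c_a>0$ and $c_b<0$ for $b\neq a$. Then $\{z\in\R_{>0}^d:f(z)>0\}$ is a closed submanifold of $(\C^\times)^d-Z$. It meets $T_{x_a}$ once, transversally, and misses the other $T_{x_b}$. Hence $p$ divides $\alpha_a$.
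\end{proof}

\section{The mirror map is the SYZ map globally}\label{global}

Define $\cR$ as the interior of $\{\lambda\in\R^A:S_\lambda\subset M(\cU)\}$. It is invariant under adding affine functions.

\begin{theorem}\label{main}
The set $\cR$ is nonempty and convex, and $\cR+\cK\subset\cR\subset\cK\cap\cD$. The mirror map
$$M:M^{-1}(\hat\cR)\to\hat\cR$$
is biholomorphic, and its inverse is the SYZ map. In particular, for $Q\in\hat\cR$ we have $f_Q\in\cU^0$, and on the SYZ mirror
$$\exp\int_{\Gamma_\alpha}\check\Omega=Q^\alpha\qquad\text{for all }\alpha\in H_2(X,\Z).$$
\end{theorem}

We extend $\log|M_a|$ to $V$ in Section \ref{potentials}, count preimages in Section \ref{counting}, and prove the theorem in Section \ref{proof}.

\subsection{Extending the real periods}\label{potentials}
For $s\in P$ and $f\in V$ put
$$\psi_s(f)=\inf_{x\in\R^d}\big(N_f(x)-\langle s,x\rangle\big).$$
This is concave in $s$, and $\psi_a=\log|M_a|$ on $\cU$. By \eqref{mahler},
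\begin{equation}\label{growth}
\log|c_a|-C_P\le\psi_a(f),\qquad \psi_s(f)\le\log\sum|c_b| .
\end{equation}
Kiselman's minimum principle \cite{Ki} says that if $\phi(f,\zeta)$ is plurisubharmonic on $V\times\C^d$ and independent of $\operatorname{Im}\zeta$, then $\inf_\zeta\phi$ is plurisubharmonic. The function $N_f(\operatorname{Re}\zeta)$ is an average of the functions $\log|f(e^{\zeta+\ii\theta})|$. So every $\psi_s$ is plurisubharmonic on $V$.

Let $V^\circ\subset V$ be the set where all coefficients at vertices of $P$ are nonzero. On $V^\circ$ define $L=(-\psi_a)_{a\in A}$ and
$$w_a=\min\Big\{1,\ \inf_\eta\frac{2\psi_a-\psi_{a+\eta}-\psi_{a-\eta}}{|\eta|}\Big\}\ge0,$$
where $\eta\ne0$ and $a\pm\eta\in P$. Replacing $f$ by $e^tf(e^xz)$ adds $t+\langle s,x\rangle$ to $\psi_s$ and does not change $w_a$.

\begin{lemma}\label{width}
\begin{enumerate}
\item $V^\circ$ is the set where all $\psi_a$ are finite, and $L:V^\circ\to\R^A$ is continuous and proper.
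\item $f\in V^\circ$ lies in $\cU$ if and only if $w_a(f)>0$ for all $a$. Each $w_a$ has a positive lower bound on every compact subset of $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ lie in the relative interior of a face $F$, and let $f_F$ be the part of $f$ supported on $F$. Take $\xi$ attaining its maximum on $P$ exactly along $F$. As $t\to+\infty$, the convex function $N_f(x+t\xi)-\langle s,x+t\xi\rangle$ tends to $N_{f_F}(x)-\langle s,x\rangle$, so it is nonincreasing. Thus $\psi_s(f)=\psi_s(f_F)$. The same limit shows, for $a\in F$, that
\begin{equation}\label{face}
E_a(f_F)\ne\emptyset\quad\Longrightarrow\quad E_a(f)\ne\emptyset\ \text{ and }\ M_a(f)=M_a(f_F).
\end{equation}
At a vertex we get $\psi_s=\log|c_s|$. Otherwise we may replace $P$ by $F$ and assume that $s$ is interior. Then \eqref{mahler} shows that $N_f(x)-\langle s,x\rangle\to\infty$ as $|x|\to\infty$, locally uniformly on $V^\circ$. So $\psi_s$ is finite and continuous there. Properness follows from \eqref{growth} and the formula at vertices.

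Suppose $E_a(f)$ contains a closed ball with center $x$ and radius $r$. Evaluating at $x\pm r\eta/|\eta|$ gives $w_a(f)\ge\min(1,2r)$, and the same ball serves for nearby $f$.

Conversely let $w_a(f)>0$. By \eqref{face} we may assume that $a$ is interior. The set where $N_f-\langle a,\cdot\rangle$ is minimal is the subdifferential at $a$ of the convex function $s\mapsto-\psi_s(f)$. Its width in a unit direction $\eta$ is
$$\lim_{t\downarrow0}\ (2\psi_a-\psi_{a+t\eta}-\psi_{a-t\eta})/t\ \ge\ w_a(f).$$
So this convex set has nonempty interior, and the interior lies in $E_a(f)$.
\end{proof}

\subsection{Counting mirrors}\label{counting}
Normalize $dd^c$ so that the Monge-Amp\`ere measure of $\max(0,\log|\zeta_1|,\dots,\log|\zeta_m|)$ is the Haar probability measure of the unit torus. Let $v$ be plurisubharmonic on $\C^m$ with $v-\log(1+\|\zeta\|)$ bounded. We use two theorems, for which see \cite{BT} and \cite[Chapter 5]{Kl}.
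\begin{itemize}
\item (Total mass.) $(dd^cv)^m$ is a probability measure.
\item (Domination.) Let $\phi\le\log(1+\|\zeta\|)+O(1)$ be plurisubharmonic. If $\phi\le v$ almost everywhere for $(dd^cv)^m$, then $\phi\le v$ everywhere.
\end{itemize}
By \eqref{growth} these apply on $V$ to
$$v_\lambda=\max\Big(0,\ \max_{a\in A}(\psi_a+\lambda_a)\Big),\qquad \mu_\lambda=(dd^cv_\lambda)^m .$$
Let $\nu(Q)$ be the number of points of $M^{-1}(Q)$ at which $M$ is a local biholomorphism. The function $\nu$ is lower semicontinuous.

\begin{prop}\label{mean}
For every $\lambda\in\R^A$ we have $\int_{S_\lambda}\nu\le1$. If $M$ has a holomorphic section $\sigma$ near $S_\lambda$, then $\mu_\lambda$ is supported on $\sigma(S_\lambda)$.
\end{prop}

\begin{proof}
Near a regular point of $M$ the $Q_a=M_a$ are holomorphic coordinates, and $v_\lambda=\max(0,\max_a\log|e^{\lambda_a}Q_a|)$. So there $\mu_\lambda$ is the pullback of the Haar measure of $S_\lambda$. The regular points thus carry mass $\int_{S_\lambda}\nu$, and $\sigma(S_\lambda)$ carries mass $1$. The total mass is $1$.
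\end{proof}

We shall show that $\cR$ equals
$$G=\{\lambda\in\R^A:\emptyset\ne L^{-1}(\lambda)\subset\cU\}.$$
Since $L$ is proper, the larger set $G_0=\{\lambda:L^{-1}(\lambda)\subset\cU\}$ is open.

\begin{lemma}\label{degree}
$G$ is a union of components of $G_0$, and $M:M^{-1}(\hat G)\to\hat G$ is biholomorphic.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a component of $G_0$ with $L^{-1}(\Lambda)\ne\emptyset$. Then $L^{-1}(\Lambda)=M^{-1}(\hat\Lambda)$, and $M$ maps it properly to $\hat\Lambda$. The fibers are compact analytic subsets of an open set in $\C^m$, hence finite. So $M$ is a surjective branched covering of the connected manifold $\hat\Lambda$. Its degree equals $\nu$ almost everywhere, so it is $1$ by Proposition \ref{mean}.
\end{proof}

The next lemma is the key step. It shows that the components $E_a$ survive when the class moves in a direction of $\cK$.

\begin{lemma}\label{key}
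Let $\Lambda\subset\R^A$ be open and connected, and let $\sigma:\hat\Lambda\to V$ be holomorphic with $\psi_a(\sigma(Q))=\log|Q_a|$ for all $a$ and $Q$. Suppose that $\sigma$ is a section of $M$ on some nonempty open subset. Then $\Lambda\subset G$ and $\Lambda+\cK\subset G$.
\end{lemma}

\begin{proof}
Since $\psi_a\circ\sigma$ is pluriharmonic, $-w_a\circ\sigma$ is a supremum of nonpositive plurisubharmonic functions. Its upper semicontinuous regularization is plurisubharmonic and nonpositive, and it is negative somewhere by Lemma \ref{width}. By the maximum principle it is negative everywhere. So $\sigma(\hat\Lambda)\subset\cU$, and $\sigma$ is a section of $M$ by analytic continuation.

Fix $\lambda\in\Lambda$, and choose $r>0$ with all $w_a\ge r$ on $\sigma(S_\lambda)$. For $a\pm\eta\in P$, the plurisubharmonic function
$$\phi=\tfrac12(\psi_{a+\eta}+\psi_{a-\eta})+\lambda_a+\tfrac12r|\eta|$$
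is nonpositive on $\sigma(S_\lambda)$, which supports $\mu_\lambda$. By domination, $\phi\le v_\lambda$ on $V$.

Now let $\kappa\in\cK\cup\{0\}$, let $L(f)=\lambda+\kappa$, and fix $a$. We claim that $w_a(f)\ge r$. Rescaling $f$ and $z$ changes $\kappa$ by an arbitrary affine function, so we may assume $\kappa\ge0$ and $\kappa_a=0$. Then $v_\lambda(f)=0$ and $\psi_a(f)=-\lambda_a$. The inequalities $\phi(f)\le0$, for all $\eta$, now give the claim.

Hence $f\in\cU$, and the connected set $\lambda+(\cK\cup\{0\})$ lies in $G_0$. It contains $\lambda$, and $L^{-1}(\lambda)\neq\emptyset$. By Lemma \ref{degree} it lies in $G$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

\subsubsection{Convergence}
By \eqref{local} and Lemma \ref{key}, $G$ contains a nonempty open set over which $M^{-1}(Q)=f_Q$. Applying Lemma \ref{key} to $\sigma=M^{-1}$ on each component gives $G+\cK\subset G$. Any two translates of $\cK$ meet, so $G$ is connected. A holomorphic function on a connected Reinhardt domain is the sum of one absolutely convergent Laurent series. Hence $G\subset\cD$, and $M^{-1}(Q)=f_Q\in\cU^0$ on all of $\hat G$.

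\subsubsection{Convexity}
These series also converge over the convex hull $\Lambda$ of $G$. The function $\psi_a(f_Q)-\log|Q_a|$ is plurisubharmonic on $\hat\Lambda$ and zero on $\hat G$. Its maximum over $S_\lambda$ is convex in $\lambda$, so it is nonpositive. By the maximum principle it vanishes identically, and Lemma \ref{key} gives $\Lambda=G$.

If $f\in\cU$ and $\lambda=L(f)$, then $\lambda_b\ge\lambda_a+\langle b-a,x\rangle$ for all $x\in E_a(f)$. The inequality is strict for $b\ne a$, because $E_a(f)$ is open. Hence $G\subset\cK$.

\subsubsection{The equality $G=\cR$}
Lemma \ref{degree} gives $G\subset\cR$. Conversely let $\Lambda$ be a component of $\cR$. The critical values of $M$ lie in a countable union of complex submanifolds of positive codimension, which is pluripolar and has measure zero. As $\hat\Lambda\subset M(\cU)$, we get $\nu\ge1$ almost everywhere on $\hat\Lambda$. Proposition \ref{mean} then gives $\nu=1$ almost everywhere, and lower semicontinuity gives $\nu\le1$ everywhere on $\hat\Lambda$.

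So $M$ has a holomorphic section $\sigma$ on the open set $\{\nu=1\}\subset\hat\Lambda$, whose complement is closed and pluripolar. By \eqref{growth} the coefficients of $\sigma(Q)$ satisfy $|c_a|\le e^{C_P}|Q_a|$. Locally bounded holomorphic functions extend across closed pluripolar sets, so $\sigma$ extends to $\hat\Lambda$. The plurisubharmonic functions $\psi_a\circ\sigma$ and $\log|Q_a|$ agree almost everywhere, hence everywhere. Lemma \ref{key} gives $\Lambda\subset G$.

The formula for the periods now follows from Proposition \ref{periods}. \qed

\section{The size of the domain}\label{size}

\subsection{An effective large radius limit}\label{effective}
We prove the upper bounds in Theorem \ref{intro2}(1). Let $n\ge3$. Suppose that all compact toric curves have area at least $t$ for the K\"ahler class $\lambda$, and that $r:=e^{-t/n}\le1/n$.

Fix $a\in A$ and a maximal simplex $\Delta$ containing it. Choose coordinates so that $a=0$ and $\Delta$ has vertices $0,e_1,\dots,e_d$, and normalize $\lambda$ to vanish on $\Delta$. Put $x_a=-\frac tn(1,\dots,1)$ and $\pi(b)=e^{-\lambda_b+\langle b,x_a\rangle}$. Then $\pi(0)=1$ and $\pi(e_i)=r$.

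\begin{lemma}\label{weights}
$\sum_{b\in A-\Delta}\pi(b)\le r+4r^{n+1}$.
\end{lemma}

\begin{proof}
Let $b_0=1-\sum_{i\geq1}b_i$, so that $b_0,\dots,b_d$ are the barycentric coordinates of $b$. If $b_j<0$, the $j$-th facet of $\Delta$ is shared with another simplex $\Delta_j$. The new vertex $p_j$ of $\Delta_j$ has $j$-th coordinate $-1$, and $\lambda_{p_j}\ge t$ is the area of the corresponding curve. By convexity $\lambda_b\ge-b_j\lambda_{p_j}\ge t$. Thus $\lambda$ exceeds the affine function of any maximal simplex by at least $t$ at the lattice points outside it. Applied to $\Delta_j$, this gives
\begin{equation}\label{gap}
\lambda_b\ge t(1-b_j)\qquad\text{if }b_j<0\text{ and }b\ne p_j .
\end{equation}
For $b\notin\Delta$ put $h=\max_j(-b_j)\ge1$. If $\lambda_b\ge t(h+1)$, then $\pi(b)\le r^{n+h+\sum_{i\ge1}(b_i+h)}$. These $b$ contribute at most $r^{n+1}(1-r)^{-n}\le\frac{27}8r^{n+1}$.

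By \eqref{gap}, each remaining $b$ equals $p_j$ for every $j$ with $b_j=-h$. So $h=1$, and the sets $J(b)=\{j:b_j=-1\}$ are pairwise disjoint. With $k(b)=|J(b)-\{0\}|$ we have $\pi(b)\le r^{n-k(b)}$ and $\sum k(b)\le d$. Since $r^{-k}+r^{-k'}\le r^{-k-k'}$ for $k,k'\ge1$, the points with $k(b)\ge1$ contribute at most $r^{n-d}=r$. At most one point has $k(b)=0$. It has $b_0=-1$, so $\pi(b)\le r^{n+2}$.
\end{proof}

For $\epsilon>0$ put $s=e^{2\epsilon}r$, $s'=s(1+4r^n)$ and $\theta=s'/(1-ds)$, and assume $ds+s'<1$. Let $Q\in S_\lambda$ and $c_b=Q_be^{\eta_b}$ with all $|\eta_b|\le\epsilon$. By Lemma \ref{weights}, $\sum c_bz^b$ is lopsided and
$$|g_a(c)|\le-\CT\log(1-W_1-W_2)=\sum_{j\ge1}\frac1j\CT\frac{W_2^j}{(1-W_1)^j}.$$
Here $W_1=s(z_1+\dots+z_d)$, while $W_2$ has no constant term and has nonnegative coefficients of sum at most $s'$. Every coefficient of $W_1/(1-W_1)$ is at most $s$. So every coefficient of
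$$(1-W_1)^{-j}-1=\sum_{i=0}^{j-1}\frac{W_1}{1-W_1}(1-W_1)^{-i}$$
is at most $s\sum_{i<j}(1-ds)^{-i}\le(1-ds)^{1-j}/d$. Therefore
\begin{equation}\label{brouwer}
|g_a(c)|\le\frac{s'}d\sum_{j\ge1}\frac{\theta^{j-1}}j+\sum_{j\ge2}\frac{(s')^j}j .
\end{equation}
If the right side is at most $\epsilon$, Brouwer's theorem gives a fixed point of $\eta\mapsto(g_a(c))_a$. At that point $M_a=c_ae^{-g_a(c)}=Q_a$, so $S_\lambda\subset M(\cU)$. Having all areas $>t$ is an open condition, and so $t_n\le-n\log r$.

First take $r=1/(n+5)$ and $s=1/(n+3)$. Then $\epsilon\ge1/(n+4)\ge6s/7$, while $s'\le1.01s$ and $\theta\le0.26$. The right side of \eqref{brouwer} is at most $0.69s+0.11s<\epsilon$. Hence $t_n\le n\log(n+5)$.

Next take $s=(1-n^{-2})/n$ and $\epsilon=2n^{-2}\log n$. Then $1-\theta\sim1/n$, and the right side of \eqref{brouwer} is $(1+o(1))n^{-2}\log n$. Hence $t_n\le n\log n+O(n^{-1}\log n)$.

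\subsection{Edges and a single interior point}
If $a$ lies on a face of $P$, then $g_a$ only involves coefficients on that face. So on an edge with consecutive lattice points $a_0,\dots,a_k$, the polynomial $f_Q$ is given by the formula of \cite{LLW}:
\begin{equation}\label{edge}
Q_{a_0}z^{a_0}\prod_{j=1}^k\Big(1+\frac{Q_{a_j}}{Q_{a_{j-1}}}z^{a_1-a_0}\Big).
\end{equation}
For $Q\in\hat\cK$ the moduli of these ratios strictly decrease. By Jensen's formula and \eqref{face}, every $f$ with this part on the edge has $E_{a_j}(f)\ne\emptyset$ and $M_{a_j}(f)=Q_{a_j}$.

Now let $d\ge2$. Suppose that $0$ is interior to $P$ and that all other lattice points lie on edges. Write $f_Q=W_Q-c$, where $W_Q$ is the boundary part given by \eqref{edge}. Let $W$ be $W_Q$ at $Q=e^{-\lambda}$, and let $c_*=W(e^{x_*})$ be its minimum on $\R_{>0}^d$.

\begin{prop}\label{one}
For such $P$ and $\lambda\in\cK$,
$$\lambda\in\cR\iff\lambda\in\cD\iff-\lambda_0>N_{c_*-W}(x_*).$$
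\end{prop}

\begin{proof}
With $\rho=-Q_0$, equation \eqref{formal} at $0$ reads
\begin{equation}\label{h}
\log\rho=h(c):=\log c-\sum_{k\ge1}\frac{\CT W_Q^k}{kc^k}.
\end{equation}
We solve it by Wiener-Hopf factorization; compare \cite{Sp} and the tree expansion in \cite{GS}. Let $[\,\cdot\,]_\pm$ denote the parts with lexicographically positive and negative exponents. Define series in $1/\rho$ recursively by $Y_\pm=[W_Q/\rho+Y_+Y_-]_\pm$. Then
$$\rho(1-Y_+)(1-Y_-)=c-W_Q\qquad\text{for }c=\rho(1+\CT Y_+Y_-).$$
As $\CT\log(1-Y_\pm)=0$, this $c$ solves \eqref{h}. Hence $c/\rho$ and $\rho/(c-W_Q)$ have nonnegative coefficients as series in $1/\rho$, $z$ and the $Q_b$ with $b\ne0$.

Put $\log\rho_*=N_{c_*-W}(x_*)$. For $W_Q=W$, the function $e^h$ is a real analytic diffeomorphism from $(c_*,\infty)$ to $(\rho_*,\infty)$. By Pringsheim's theorem both series, the second at $z=e^{x_*}$, converge for $\rho>\rho_*$. By positivity they converge for $|\rho|>\rho_*$, all phases of the $Q_b$, and all $z\in T_{x_*}$. So $f_Q$ has no zero on $T_{x_*}$, and continuation from $\rho=\infty$ gives $x_*\in E_0(f_Q)$ and $M_0(f_Q)=Q_0$. The inequality in the statement is open in $\lambda$, so it implies $\lambda\in\cR\subset\cD$.

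Suppose that $\lambda\in\cD$ but $e^{-\lambda_0}\le\rho_*$. Then for $W_Q=W$ the function $c(\rho)$ is holomorphic at $\rho_*$, with value $c_*$. We have $h'(c)=\sum_{k\ge0}p_kc_*^kc^{-k-1}$, where the $p_k=c_*^{-k}\CT W^k$ are the return probabilities of a $d$-dimensional random walk with mean zero. The local limit theorem \cite{Sp} gives $p_k=O(1/k)$ and $\limsup p_k^{1/k}=1$. By Pringsheim's theorem $h$ is singular at $c_*$, so $c'(\rho_*)=0$. But then $h'(c)$ grows at least like $(c-c_*)^{-1/2}$ as $c\downarrow c_*$, contradicting $p_k=O(1/k)$.
\end{proof}

For $X=K_{\PP^{n-1}}$ we may take $W=z_1+\dots+z_d+1/(z_1\cdots z_d)$. Then $c_*=n$, and a line has area $-n\lambda_0$. So $\lambda\in\cR$ exactly when this area exceeds
\begin{equation}\label{projective}
nh(n)=n\log n-\sum_{k\ge1}\frac{(nk)!}{k\,(k!)^n\,n^{nk}}=n\log n-O(2^{-n}),
\end{equation}
by Stirling's formula. This completes the proof of Theorem \ref{intro2}(1).

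\subsection{The whole K\"ahler cone}
We prove Theorem \ref{intro2}(2). If all lattice points lie on edges, then $\cR=\cK$ by \eqref{edge}. Since $\cR\subset\cD$, it remains to show that otherwise $\cD$ does not contain the K\"ahler cone.

Choose a lattice polytope $P'\subset P$ that is minimal among those of dimension at least $2$ with a lattice point in their relative interior. Its boundary lattice points lie on edges. We claim that it has only one interior lattice point.

Suppose that $a\ne a'$ are two. The ray from $a'$ through $a$ leaves $P'$ through the relative interior of a face $F$. Then $a$ is in the relative interior of the smaller polytope $\operatorname{conv}(F,a')$, so $F$ is a vertex $v$. Likewise the opposite ray ends at a vertex $v'$. Let $S$ be the convex hull of the other vertices. Under projection along the line $vv'$, the polytopes $S$ and $P'$ have the same image, so the line meets the relative interior of $S$ at a point $p$. Either $a$ lies strictly between $v$ and $p$, or $a'$ lies strictly between $p$ and $v'$. Then $\operatorname{conv}(S,v)$ or $\operatorname{conv}(S,v')$ contradicts minimality.

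The convex function $\operatorname{dist}(\cdot,P')$ pairs nonnegatively with all exponents in \eqref{formal}. Discarding the monomials on which it is positive turns the equations for $a\in P'$ into those of $P'$. So the series $\delta_a$ of $P'$ are subseries of those of $P$.

Assume that $\cD$ contains the K\"ahler cone, and take the interior point of $P'$ as origin. Apply Proposition \ref{one} to $P'$ and the restriction of $\epsilon\kappa$, where $\kappa$ is K\"ahler, and let $\epsilon\to0$. For $f=c_*-W$ at $\lambda=0$ we get $N_f(x_*)\le0$.

The vertex coefficients of $f$ have modulus $1$, so $N_f\ge H$, where $H(x)=\max_{b\in P'}\langle b,x\rangle$. Thus $x_*=0$ and $N_f(0)=0$. Since $N_f$ is convex and $N_f-H$ is bounded, $N_f=H$. So for each vertex $v$, the set $E_v(f)$ contains points arbitrarily close to $0$.

On the other hand $\operatorname{Re}f>0$ on $T_0$ outside a finite set. As $\dim P'\ge2$, there is a circle in each coordinate direction on which $\operatorname{Re}f>0$, and this persists on $T_x$ for small $x$. All winding numbers of $f$ then vanish, giving $v=0$. This is a contradiction. \qed

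\subsection{Convergence without T-dual cycles}
We prove Theorem \ref{intro2}(3). The idea is to arrange that the series can be estimated better on a bent torus than on any $T_x$.

\subsubsection{The manifold}
Let $Y'$ be the toric bundle over the Hirzebruch surface $\mathbb F_2$ whose fiber has the rays
$$v_1,\dots,v_6=(1,0),\ (1,1),\ (1,2),\ (0,1),\ (-1,0),\ (0,-1)$$
in $\Z^2\times0\subset\Z^4$, and whose other rays are
$$v_7=(1,0,1,0),\quad v_8=(1,3,-1,0),\quad v_9=(1,0,1,1),\quad v_{10}=(1,0,1,-1).$$
Its primitive relations have positive anticanonical degree, except for
$$v_1+v_3=2v_2,\quad v_7+v_8=v_2+v_3,\quad v_9+v_{10}=2v_7,\quad v_3+v_5=2v_4,$$
which have degree zero. Call their K\"ahler parameters $q_1,\dots,q_4$. Thus $-K_{Y'}$ is nef, and the canonical bundle $X$ of $Y'\times\PP^{k-1}$ is a toric Calabi-Yau manifold.

Write $Q_j$ for $Q_{v_j}$. Normalize $Q_1,Q_2,Q_7,Q_9$ and the $k$ parameters of $\PP^{k-1}$ to be $1$. If all $|q_i|<1$, the class is K\"ahler once $|Q_0|$ exceeds a bound independent of $k$. By \eqref{edge}, $f_Q=W+W'-c$, where $W'=y_1+\dots+y_k$ with $y_1\cdots y_k=1$, and
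\begin{align*}
W&=z_1F+Q_5/z_1+Q_4(1+q_4)z_2+Q_6/z_2,\\
F&=1+Cz_2+q_1z_2^2+z_3g+q_1q_2z_2^3/z_3,\qquad g=(1+z_4)(1+q_3/z_4).
\end{align*}
Here $C=1+\delta_{v_2}=1+q_1-2q_1q_2(1+q_3)+\cdots$.

The point $v_2$ is the only interior lattice point of the three-dimensional face with first coordinate $1$. By the proof of Proposition \ref{one}, $C$ has nonnegative coefficients in $q_1,-q_2,q_3$. Fix small values of $|q_1|,|q_2|,|q_3|$. Then $|C|$ attains its maximum $C_*$ only when $q_1,-q_2,q_3>0$. Put $C'=C_*+1+|q_1|$, and take $|Q_4|=|Q_5|=1$ and $|Q_6|=C'\tau^2$ with $\tau$ small. Note that $|q_4|=|q_1|$.

\subsubsection{An upper bound for all phases}
Let $\gamma\subset(\C^\times)^4$ be the torus
$$|z_1|=1,\qquad|z_2|=\tau,\qquad|z_4|=|q_3|^{1/2},\qquad|z_3|^2|g|=|q_1q_2|\tau^3 .$$
It is homotopic to the standard torus. On $\gamma$ the last two terms of $F$ have equal modulus and product $p=q_1q_2gz_2^3$, so their sum lies in $[-2,2]\sqrt p$. Hence
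$$|F|\le1+\operatorname{Re}(Cz_2)+2|\operatorname{Re}\sqrt p|+O(\tau^2).$$
If $\operatorname{Re}(Cz_2)\ge C_*\tau-O(\tau^{3/2})$, then the arguments of $q_1,-q_2,q_3,z_2$ tend to $0$ with $\tau$. Since $g>0$ on $\gamma$ when $q_3>0$, we get $p/|p|\to-1$ and $\operatorname{Re}\sqrt p=o(\tau^{3/2})$. So $|F|\le1+C_*\tau+o(\tau^{3/2})$ in every case. Uniformly in all phases,
\begin{equation}\label{upper}
\max_\gamma|W|\le2+2C'\tau+o(\tau^{3/2}).
\end{equation}

\subsubsection{A lower bound for one phase}
Take $q_1,-q_2,q_3,Q_4,Q_5,Q_6>0$, and any torus $T_x\subset(\C^\times)^4$. Choose on it $z_1,z_2>0$ and $z_3,z_4$ real. Put $\xi=|z_3|$ and $\xi'=|q_1q_2|z_2^3/\xi$. For suitable signs of $z_3$ and $z_4$, the last two terms of $F$ add up to at least
$$|(1+q_3)\xi-\xi'|+2\sqrt{q_3}\,\xi .$$
By homogeneity this is at least a fixed positive multiple of $\sqrt{\xi\xi'}$. So, for a fixed $\epsilon>0$,
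$$W\ge2\big(1+C_*z_2+\epsilon z_2^{3/2}\big)^{1/2}+(1+q_1)z_2+C'\tau^2/z_2 .$$
This exceeds $2+3C'\tau$ unless $z_2/\tau$ lies in a fixed compact subset of $(0,\infty)$. In that case it equals $2+C'(z_2+\tau^2/z_2)+\epsilon z_2^{3/2}+O(\tau^2)$. Hence $W\ge2+2C'\tau+\epsilon'\tau^{3/2}$ for small $\tau$, with $\epsilon'>0$ fixed.

Comparing with \eqref{upper}, we can fix $\tau$ and numbers $\theta_-<\theta_+$ with two properties. First, $|W|\le\theta_-$ on $\gamma$ for all phases and all nearby moduli of the parameters. Second, at the phase above every $T_x$ has a real point where $W\ge\theta_+$.

\subsubsection{Conclusion}
Let $h$ and $h_1$ be the function in \eqref{h} for $W+W'$ and for $W'$ respectively. By \eqref{projective}, $h_1(c)=\log c+O(2^{-k})$ for $|c|\ge k$. Constant terms can be computed on $\gamma$, and $\CT W=0$. So for $|c|>k+\theta_-$,
$$h(c)=\frac1{(2\pi\ii)^4}\int_\gamma h_1(c-W)\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_4}{z_4}=\log c+O(k^{-2}).$$
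The Schwarz lemma at $c=\infty$ gives $e^{h(c)}=c+O(1/k)$ in this region.

Put $\eta=(\theta_+-\theta_-)/4$ and let $k$ be large. By Rouch\'e's theorem, for $|Q_0|>k+\theta_-+\eta$ the equation $e^{h(c)}=-Q_0$ has a unique solution with $|c+Q_0|<\eta/2$. It is holomorphic in all parameters, and its Laurent series is the formal solution. So the K\"ahler class $\lambda$ with $|Q_0|=k+\theta_-+2\eta$ lies in $\cD$.

Take the phase above and $Q_0<0$. Then $c$ is real and $0<c<k+\theta_+$. Since $W'\ge k$ for positive $y_j$, every torus $T_x$ has a real point where $f_Q>0$. No nonzero exponent of $f_Q$ is divisible by $2$, so the mean of $f_Q$ over the real points of $T_x$ is $-c<0$.

If $f_Q$ had a continuous logarithm on $T_x$, then $\log f_Q(\bar z)-\overline{\log f_Q(z)}$ would be constant, and $f_Q$ would have the same sign at all real points. Hence $E_0(f_Q)=\emptyset$, and $\lambda\notin\cR$ by Theorem \ref{main}. \qed

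\end{document}
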